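\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Complete quantum teleportation with the smallest possible Kerr phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much optical nonlinearity is needed to teleport the polarization of a photon without auxiliary photons. A conditional phase $\varphi=\pi/3$ in a multimode Kerr medium, with linear optics and one step of feed-forward, gives a complete Bell-state measurement, and no smaller phase does. Below this threshold we find the optimal fidelity and the optimal probability of error-free teleportation. In dimension $d$ the threshold is $2\arcsin(1-1/d)$. We also solve the case of a single Kerr gate followed by a fixed interferometer.
\end{abstract}

\maketitle

Shared entanglement allows Alice to transfer an unknown quantum state to Bob by sending him only classical information~\cite{tele}. The step that limits this protocol in optics is Alice's Bell-state measurement. Passive linear elements cannot make it complete~\cite{lutk}, and a fixed interferometer with no auxiliary photons gives a conclusive answer at most half of the time~\cite{cals}. One can do better with extra photons~\cite{grice}, with entanglement in a second degree of freedom~\cite{kw}, or with a bright probe beam~\cite{probe}. If the two photons are all that Alice has, she must make them interact. Since interactions between single photons are weak, it matters how large an interaction is really required.

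Vitali, Fortunato, and Tombesi~\cite{vft} proposed a Bell box built around one cross-Kerr gate of conditional phase $\varphi$. It is complete at $\varphi=\pi$, and at other phases it teleports with average fidelity $\frac23+\frac13\sin(\varphi/2)$. Later schemes use photon sorters~\cite{sort}, one of which has now been demonstrated with a quantum dot~\cite{niel}. The work closest to ours is that of Pick {\it et al.}~\cite{pick}. Their routers, with phases $\pm\varphi$ in the two arms, succeed with probability $1-(1+\cos\varphi)^2/8$ in the absence of loss, so the gain over $1/2$ is quadratic in $\varphi$. The smallest phase known to us to give a complete measurement is $\pi/2$. It is reached by a controlled-sign gate in which both $\ket{H_1H_2}$ and $\ket{V_1V_2}$ are shifted, and Grovn {\it et al.}~\cite{grovn} have shown that the same phase is necessary and sufficient for that gate with self-Kerr cavities. A measurement, however, need not contain a full gate.

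To compare all such schemes we allow Alice any finite number of vacuum modes, passive linear optics, ideal photon counters, and feed-forward. At any stage she may also apply a number-conserving interaction $H_{\rm int}(t)$ that vanishes on states with fewer than two photons. If $E_\pm(t)$ are its extreme eigenvalues on two-photon states, the conditional phase is
\begin{equation}
\varphi=\frac1\hbar\int[E_+(t)-E_-(t)]\,dt .
\label{phase}
\end{equation}
For the medium $\hbar\chi\, n_{V_1}n_{V_2}$ of Ref.~\cite{vft} this is the usual $\chi t$. Thus, for a given two-photon level shift, $\varphi$ measures the interaction time. Alice and Bob share one maximally entangled pair, and Bob may apply any operation to his photon.

In this Letter we show that perfect teleportation is possible if and only if $\varphi\ge\pi/3$. For $\varphi\le\pi/3$ the largest average fidelity is
\begin{equation}
F_{\rm opt}=\frac23+\frac13\sin\Big(\varphi+\frac\pi6\Big).
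\label{Fopt}
\end{equation}
The largest probability of heralded, error-free teleportation, or of unambiguous Bell-state identification, is
\begin{equation}
P_{\rm opt}=\begin{cases}(1+\sin\varphi)/2, & \sin\varphi\le 3/5,\\ (4-2\cos\varphi)/3, & \sin\varphi\ge 3/5 .\end{cases}
\label{Popt}
\end{equation}
We first describe a Bell box that attains Eq.~(\ref{Fopt}). We then prove optimality, in every dimension, and finally return to the single gate of Ref.~\cite{vft}.

Our box has a Kerr stage and a detection stage, and we begin with the second. The Bell states are the joint eigenstates of $\Sigma_j=\sigma_j\otimes\sigma_j$, $j=x,y,z$, where $\Sigma_y=-\Sigma_x\Sigma_z$. The standard analyzer~\cite{bm} is a balanced beam splitter followed by polarization-resolving counters. It measures $\Sigma_z$, and it also measures $\Sigma_x$ when $\Sigma_z=-1$. A half-wave plate exchanging $H$ and $V$ in one beam makes it measure $\Sigma_x$ when $\Sigma_z=+1$ instead. With the right setting, it therefore separates any three Bell states. The Kerr medium only has to {\em exclude} the fourth, which is easier than identifying it, as is familiar from Ref.~\cite{pbr}.

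The setting must be chosen by the photons themselves, and the following {\em first-click rule} does this. Divide both beams into the same ordered set of paths. Assign to each path $p$ a fixed analyzer $B_p$ acting on the beam and polarization indices. Examine the paths in order, using $B_p$ on path $p$ until a detector clicks, and then keep that analyzer for all remaining paths.

Suppose the pair is in a state $\sum_k\ket{\psi_k}\ket{\Omega_k}$, where each path state $\ket{\Omega_k}$ is symmetric under exchange of the beams. Each term of the bosonic wave function then factorizes into a symmetric path part and a symmetric beam-polarization part. Both photons always meet the same analyzer, which acts only on the latter part. The rule is thus equivalent to measuring the unordered pair of paths $\{p,q\}$ and applying $B_{\min(p,q)}$ to the polarization state.

We use four paths $\ket{ab}$ per beam, $a,b\in\{0,1\}$, and the photons enter in $\ket\Omega=\ket{00}\ket{00}$. At detection, the index $a$ is resolved into a ``late'' path $\ket\ell=\sqrt\tau\ket0+\sqrt{1-\tau}\ket1$, with $\tau=1/\sqrt2$, and the orthogonal ``early'' path. The index $b$ is resolved into $(\ket0\pm\ket1)/\sqrt2$. Define $R_z=-1$ if both photons are late and $R_z=+1$ otherwise. Let $R_x$ be the product of the two signs found for $b$, and let $R_y=-R_xR_z$. Since $\tau^2=1/2$, the four values of $(R_x,R_z)$ are equally likely in $\ket\Omega$.

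The early paths go to the standard analyzer. The late paths go to the same kind of analyzer, with the half-wave plate inserted only if no early detector has clicked. Alice thereby learns $\Sigma_z$, and she learns $\Sigma_x$ unless $\Sigma_z=R_z$. In that case she announces $\Sigma_x=-R_x$. For a Bell input, she is wrong precisely on the range of the projector
\begin{equation}
\Pi=\frac{(1+\Sigma_xR_x)(1+\Sigma_zR_z)}4=\frac{1+A}4 ,
\end{equation}
where $A=\sum_j\Sigma_jR_j$. Without interaction this happens with probability $1/4$.

The Kerr stage will perform, for every polarization state $\ket\psi$ and up to a global phase, the transformation
\begin{equation}
\ket\psi\ket\Omega\rightarrow\Big(\cos\frac\varphi2-\frac{A}{\sqrt3}\sin\frac\varphi2\Big)\ket\psi\ket\Omega .
\label{target}
\end{equation}
The path states remain symmetric, and $A=3$ on the range of $\Pi$. The error probability is therefore
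\begin{equation}
\frac14\Big(\cos\frac\varphi2-\sqrt3\sin\frac\varphi2\Big)^2=\sin^2\Big(\frac\pi6-\frac\varphi2\Big)
\label{err}
\end{equation}
for each Bell state, and it vanishes at $\varphi=\pi/3$.

We now obtain Eq.~(\ref{target}) from cross-Kerr terms of equal strength. Add two empty paths to each beam. We shall find an orthonormal basis $\{\ket\alpha\}$ of the six paths of beam 1 and, for each $\alpha$, an orthonormal basis $\{\ket{\beta^\alpha_{js}}\}$ of those of beam 2, with $j=x,y,z$ and $s=\pm1$, such that
\begin{equation}
\bra{\alpha,\beta^\alpha_{js}}R_l\ket\Omega=i\sqrt3\,s\,\delta_{jl}\,\langle\alpha,\beta^\alpha_{js}\ket\Omega .
\label{key}
\end{equation}
Let $n^{(1)}_{\alpha j\epsilon}$ count photons in path $\alpha$ with polarization $\sigma_j=\epsilon$, and let $n^{(2)}_{\alpha js\epsilon}$ do the same in path $\beta^\alpha_{js}$. We take
\begin{equation}
H_{\rm int}=\hbar\chi\sum_{\alpha,j}\ \sum_{s\epsilon\epsilon'=1}n^{(1)}_{\alpha j\epsilon}\,n^{(2)}_{\alpha js\epsilon'} .
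\label{kerr}
\end{equation}
On two-photon states the 72 products of number operators are mutually orthogonal projectors. Hence $H_{\rm int}$ has only the eigenvalues $0$ and $\hbar\chi$ there, and $\varphi=\chi t$. With one photon in each beam, $H_{\rm int}=\hbar\chi(1+S)/2$, where
\begin{equation}
S=\sum_{\alpha,j,s}s\,\Sigma_j\otimes\ket{\alpha,\beta^\alpha_{js}}\bra{\alpha,\beta^\alpha_{js}},\qquad S^2=1 .
\end{equation}
Equation~(\ref{key}) gives $iS\ket\psi\ket\Omega=A\ket\psi\ket\Omega/\sqrt3$, so $e^{-i\varphi S/2}$ performs the transformation~(\ref{target}).

To construct the bases, put $g_0=\langle\alpha\ket\Omega$ and $g_j=\bra\alpha R_j\ket\Omega$, which are path vectors of photon 2. It suffices that, for each $\alpha$,

(a) $g_x,g_y,g_z$ are mutually orthogonal;

(b) $\sum_j\|g_j\|^2=3\|g_0\|^2$;

(c) each $\langle g_0|g_j\rangle$ is purely imaginary or zero, with modulus at most $\|g_j\|^2/\sqrt3$.

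\noindent Indeed, by (c) there are real $h_{j\pm}$ with $3(h_{j+}^2+h_{j-}^2)=\|g_j\|^2$ and $i\sqrt3(h_{j+}^2-h_{j-}^2)=\langle g_0|g_j\rangle$. For any orthonormal basis $\ket{\beta_{js}}$, the vectors $\sum_{j,s}h_{js}\ket{\beta_{js}}$ and $i\sqrt3\sum_ss\,h_{js}\ket{\beta_{js}}$ then have the same Gram matrix as $g_0$ and the $g_j$. A unitary change of basis makes them equal, which is Eq.~(\ref{key}).

With $\nu=\sqrt2-1$, so that $\nu+\nu^2=1-\nu$, we have
\begin{align}
R_x\ket\Omega&=\ket{01}\ket{01},\nonumber\\
R_y\ket\Omega&=\sqrt\nu\,(\ket{01}\ket{11}+\ket{11}\ket{01})+\nu\ket{11}\ket{11},\\
R_z\ket\Omega&=-\sqrt\nu\,(\ket{00}\ket{10}+\ket{10}\ket{00})-\nu\ket{10}\ket{10}.\nonumber
\end{align}
Consider the six vectors, with all signs independent,
\begin{equation}
\frac{\mu_1\ket{00}\pm\ket{01}}{\sqrt2},\qquad
\frac{\mu_2\ket{00}\pm i\ket{10}\pm\ket{11}}2 ,
\end{equation}
where $\mu_1^2=(1+\nu)/(3-\nu)$ and $\mu_2^2=(2-2\nu)/(3-\nu)$. Since $\mu_1^2+\mu_2^2=1$, they resolve the identity on the four original paths. They are therefore the projections of an orthonormal basis $\{\ket\alpha\}$ of the six paths.

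For the first two vectors, $\sqrt2\,(g_0,g_x,g_y,g_z)$ equals
\[
\big(\mu_1\ket{00},\ \pm\ket{01},\ \pm\sqrt\nu\ket{11},\ -\mu_1\sqrt\nu\ket{10}\big).
\]
Conditions (a) and (c) are evident, and (b) reads $1+\nu+\nu\mu_1^2=3\mu_1^2$, which holds. For the other four, $2g_0=\mu_2\ket{00}$, $g_x=0$, and
\begin{align*}
2g_y&=\pm(\sqrt\nu\ket{01}+\nu\ket{11}),\\
2g_z&=\pm i\sqrt\nu\ket{00}-(\mu_2\sqrt\nu\mp i\nu)\ket{10}.
\end{align*}
Again (a) is evident, and (b) reads $2-2\nu+\nu\mu_2^2=3\mu_2^2$. Condition (c) reads $3\nu\mu_2^2\le(1-\nu+\nu\mu_2^2)^2$, whose two sides are $0.563$ and $0.598$. This completes the Bell box.

Let us now evaluate its fidelity, in a form that applies to any protocol for $d$-level photons. Imagine teleporting half of a maximally entangled state. Let $f$ be the probability that Alice declares failure, $c$ the probability that she accepts and the final pair is found in the original state, and $e=1-c-f$. The average fidelity of the accepted runs is~\cite{horo}
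\begin{equation}
F=\frac{d\,c/(c+e)+1}{d+1}.
\label{Fc}
\end{equation}
If Alice announces a Bell state and Bob makes the usual correction, $c$ is the probability of correctly identifying a uniformly random Bell state. Our box has $f=0$ and $e$ given by Eq.~(\ref{err}), so it attains Eq.~(\ref{Fopt}).

To see that no protocol does better, we first bound the values $(c_0,e_0,f_0)$ available without interaction. We may assume that the modes are read one at a time and that all are eventually read. The sequence followed while there is no click defines orthonormal modes $x_1,x_2,\dots$. Let $u_i,v_i\in\mathbb C^d$ be the components of $x_i$ on the two input beams, so that $\sum_iu_iu_i^\dagger=\sum_iv_iv_i^\dagger=1$.

Each detection record is a functional $\sum_{ab}m_{ab}\bra{ab}$ on the input, and $\sum\|m\|_2^2=d^2$. Two photons in $x_i$ give $m=\sqrt2\,u_iv_i^T$. A first click in $x_i$ and a second in a mode $y$ give
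\begin{equation}
m=u_iv_y^T+u_yv_i^T .
\label{m}
\end{equation}
Here $y$ runs over an orthonormal basis, which may depend on $i$, of the span of the $x_j$ with $j>i$. Thus $m$ has rank at most two~\cite{rank}, and its singular values satisfy $\kappa_1\kappa_2=\|u_i\wedge u_y\|\,\|v_i\wedge v_y\|$. The sum of $\|u_i\wedge u_y\|^2$ over $y$ does not depend on the basis, so
\[
\sum_{i,y}\|u_i\wedge u_y\|^2=\sum_{i<j}\|u_i\wedge u_j\|^2=\frac{d^2-d}2 .
\]
The same holds for the $v$'s, and the Cauchy--Schwarz inequality gives $\sum\kappa_1\kappa_2\le d(d-1)/2$.

An accepted record contributes $\|m\|_2^2/d^2$ to $1-f_0$. If Bob applies Kraus operators $K_r$, it contributes to $c_0$ the amount
\begin{equation}
\frac1{d^3}\sum_r|{\rm Tr}\,K_rm^T|^2\le\frac{\|m\|_1^2}{d^3}=\frac{\|m\|_2^2+2\kappa_1\kappa_2}{d^3}.
\label{polar}
\end{equation}
The inequality is Cauchy--Schwarz applied to the polar decomposition of $m^T$, and it is saturated by undoing the unitary factor, as in Ref.~\cite{vft}. Using also $2\kappa_1\kappa_2\le\|m\|_2^2$, we obtain
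\begin{equation}
\frac d2\,c_0+f_0\le1,\qquad d\,c_0+f_0\le 2-\frac1d .
\label{lin}
\end{equation}
In particular $c_0\le(2d-1)/d^2$. This is the minimum-error counterpart of the limit of $2d-1$ distinguishable classes found for hyperentangled qubits in Ref.~\cite{pis}.

Next we compare an arbitrary protocol with the same protocol run with $H_{\rm int}=0$. Keep the detection records in a quantum register, so that both evolutions are isometric and the state space is a direct sum over records. The interaction acts only in the block with no clicks. On the other blocks we may set it equal to $(E_++E_-)/2$, since relative phases between records are unobservable. Its uncertainty in any state is then at most $(E_+-E_-)/2$.

The Mandelstam--Tamm bound~\cite{mt} says that a state moves through the angle $\arccos|\langle\cdot|\cdot\rangle|$ at a rate at most $\Delta H/\hbar$. In the interaction picture, it shows that the two final states differ by an angle at most $\varphi/2$. The same operations and the same three-outcome test are then applied to both, which cannot decrease their fidelity. For $\varphi\le\pi$ we conclude that
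\begin{equation}
\sqrt{cc_0}+\sqrt{ee_0}+\sqrt{ff_0}\ \ge\ \cos\frac\varphi2 .
\label{speed}
\end{equation}

If Alice never declares failure, then $f=f_0=0$, and Eqs.~(\ref{lin}) and (\ref{speed}) give, for $\varphi\le\varphi_d$,
\begin{equation}
c\le\cos^2\frac{\varphi_d-\varphi}2,\qquad \varphi_d=2\arcsin\Big(1-\frac1d\Big).
\label{cd}
\end{equation}
Since $\varphi_2=\pi/3$, this proves Eq.~(\ref{Fopt}) and the optimality of our box.

For error-free teleportation of a qubit we have $(c,e,f)=(P,0,1-P)$. The two inequalities~(\ref{lin}) combine to give $\lambda c_0+f_0\le(1+\lambda)/2$ for $1\le\lambda\le2$. Equation~(\ref{speed}) and Cauchy--Schwarz then imply
\begin{equation}
\cos^2\frac\varphi2\le\frac{1+\lambda}2\Big(\frac P\lambda+1-P\Big).
\label{lam}
\end{equation}
For $1/2\le P\le4/5$ we take $\lambda=\sqrt{P/(1-P)}$ and find $\varphi\ge\arcsin(2P-1)$. For $P\ge4/5$ we take $\lambda=2$ and find $\varphi\ge\arccos(2-3P/2)$. Hence $P$ cannot exceed the value in Eq.~(\ref{Popt}).

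All these bounds are attained if general four-wave mixing is allowed. Start from a balanced beam splitter with counters in the computational basis. It projects onto the states $(\ket{ab}\pm\ket{ba})/\sqrt2$, $a<b$, and $\ket{aa}$. Outcomes of the first kind are accepted, and Alice announces the maximally entangled state $(\ket{ab}\pm\ket{ba}+\sum_{l\ne a,b}\ket{ll})/\sqrt d$. Those of the second kind are accepted with probability $\eta$, and she announces $\sum_l\ket{ll}/\sqrt d$. This gives
\begin{equation}
c_0=\frac{2(d-1)+\eta}{d^2},\qquad f_0=\frac{1-\eta}d .
\label{base}
\end{equation}
We symmetrize this analyzer by placing independent, uniformly random generalized Pauli operators on its two inputs and transforming the announced states accordingly.

These random choices, including the acceptance rule, can all be made by the first-click rule. To select option $p$ with probability $w_p$, split each photon so that it lies in a path $q\ge p$ with probability $(\sum_{q\ge p}w_q)^{1/2}$. Every record $k$ then has a definite decision and, if accepted, a definite announced state $\ket{\Phi_k}$. The records correspond to an orthonormal basis $\ket k$ of the two-photon states of all the paths.

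Write the linear map from the input into this space as $V_0=\sum_k\ket k\bra{m_k}=V_c+V_e+V_f$. Here $V_f$ collects the rejected records, and
\[
V_c=\sum_{k\ \rm accepted}\ket k\langle m_k|\Phi_k\rangle\bra{\Phi_k}.
\]
Each product $V_a^\dagger V_b$, with $a,b\in\{c,e,f\}$, is an average over an irreducible group, and so is a multiple of the identity. Taking traces shows that it vanishes for $a\ne b$ and equals $c_0$, $e_0$, $f_0$ otherwise. Consequently
\begin{equation}
V=\sqrt{c/c_0}\,V_c+\sqrt{e/e_0}\,V_e+\sqrt{f/f_0}\,V_f
\end{equation}
is an isometry with performance $(c,e,f)$. (A term is omitted when both of its probabilities vanish.) Moreover $V_0^\dagger V$ is the number on the left of Eq.~(\ref{speed}).

If that number is $\cos(\varphi/2)<1$, then $V=V_0\cos(\varphi/2)+V_\perp\sin(\varphi/2)$, where $V_\perp$ is an isometry with range orthogonal to that of $V_0$. The Hamiltonian
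\begin{equation}
H_{\rm int}=\frac{i\hbar\chi}2\big(V_\perp V_0^\dagger-V_0V_\perp^\dagger\big)
\end{equation}
has $E_+-E_-=\hbar\chi$ and turns $V_0$ into $V$ in a time $\varphi/\chi$. Like any Hermitian operator on two-photon states, it can be written as a sum of terms $a^\dagger a^\dagger aa$.

With $\eta=1$ we obtain equality in Eq.~(\ref{cd}). Thus $\varphi_d$ is the exact threshold for perfect teleportation in dimension $d$, and Eqs.~(\ref{Fc}) and (\ref{cd}) give the optimal fidelity below it. For qubits the announced states are Bell states. Taking $\eta=0$ for $P\le4/5$, and $\eta=(5P-4)/(2-P)$ for $P\ge4/5$, gives equality in Eq.~(\ref{lam}) and establishes Eq.~(\ref{Popt}).

For weak nonlinearities, Eq.~(\ref{Popt}) is also approached by a more conventional medium, in which all the coupled modes belong to one orthonormal set. Spread each photon uniformly over $2L$ paths $(n,s)$, with $n=1,\dots,L$ and $s=\pm1$. Couple an $H$ or $V$ mode of beam 1 to one of beam 2, with strength $\chi$, whenever their labels $n$ differ and the mode with smaller $n$ has $s=\Sigma_z$. Up to a common phase, the label $s$ of the photon with smaller $n$ is left in the state
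\[
\big(e^{-i\Sigma_z\varphi/2}\ket++e^{i\Sigma_z\varphi/2}\ket-\big)/\sqrt2 .
\]
In the basis $(\ket++ir\ket-)/\sqrt2$, $r=\pm1$, it gives $r=\Sigma_z$ with probability $(1+\sin\varphi)/2$.

Now apply the first-click rule in order of increasing $n$, assigning to the path $(n,r)$ the analyzer that resolves the two Bell states with $\Sigma_z=r$. No wrong answer is ever given. Pairs with equal $n$, which occur with probability $1/L$, do not interact and are resolved half of the time. Therefore
\begin{equation}
P=\frac12+\Big(1-\frac1L\Big)\frac{\sin\varphi}2 ,
\end{equation}
which is linear in small $\varphi$ already for $L=2$.

Finally, let us return to the setting of Ref.~\cite{vft}. A single gate multiplies $\ket{V_1V_2}$ by $e^{i\varphi}$, $0\le\varphi\le\pi$, and is followed by a fixed interferometer, which we allow to be arbitrary. By Eq.~(\ref{polar}), Bob's best corrections give
\begin{equation}
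c=\frac12+\frac14\sum|Q(m)|,
\label{cQ}
\end{equation}
where $Q(m)=e^{i\varphi}m_{HH}m_{VV}-m_{HV}m_{VH}$ and the matrices $m$ describe the interferometer alone. Choose the standard analyzer with its polarizers turned by $45^\circ$. Its two entangled outcomes each give $|Q|=1/2$, and its two product outcomes each give $|Q|=\frac12\sin(\varphi/2)$. Thus
\begin{equation}
F=\frac56+\frac16\sin\frac\varphi2 ,
\label{single}
\end{equation}
which halves the infidelity of Ref.~\cite{vft} at every $\varphi$.

No fixed interferometer exceeds Eq.~(\ref{single}). Write $x_i=(u_i,v_i)\in\mathbb C^4$, so that $\sum_ix_ix_i^\dagger=1$. The sum in Eq.~(\ref{cQ}) equals $\frac12\sum_{i,j}|Q(u_iv_j^T+u_jv_i^T)|$. For fixed $x=x_i$, the quantity $Q$ is a quadratic form $y^TT_xy$ in $y=x_j$, and the sum over $j$ is at most $\|T_x\|_1$. Since $\sum_i\|x_i\|^2=4$, it is enough to prove
\begin{equation}
\|T_x\|_1\le\frac12\Big(1+\sin\frac\varphi2\Big)\|x\|^2 .
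\label{T}
\end{equation}

Absorbing phases into $y$, we may take $x$ real and normalized. Reverse the sign of the last two components of $y$, and put $D_{ab}=x_ay_b-x_by_a$, where $a,b$ now label components. Then $Q=-(e^{i\varphi}D_{13}D_{42}+D_{14}D_{23})$. Define vectors $w^\pm_k$ by
\begin{gather*}
w_1^\pm\cdot y=D_{12}\pm D_{34},\qquad w_2^\pm\cdot y=D_{13}\pm D_{42},\\
w_3^\pm\cdot y=D_{14}\pm D_{23}.
\end{gather*}
For either sign they form a real orthonormal basis of the space orthogonal to $x$. Hence $T_x=(N_--N_+)/4$, where $N_\pm=\sum_kz_kw_k^\pm w_k^{\pm T}$ are normal matrices on that space with the same eigenvalues $z=(0,e^{i\varphi},1)$.

We finish with an argument of Hoffman--Wielandt type~\cite{hw}. In an eigenbasis of the unitary polar factor of $N_+-N_-$, the trace norm of this matrix is at most the sum of the moduli of its diagonal entries. The diagonal of each $N_\pm$ is the image of $z$ under a doubly stochastic matrix, and so, by Birkhoff's theorem, a mixture of permutations of $z$. By convexity, $\|N_+-N_-\|_1$ is at most the maximum of $\sum_k|z_k-z_{\sigma(k)}|$ over permutations $\sigma$. This maximum is the perimeter $2+2\sin(\varphi/2)$ of the triangle with vertices $z_k$, which proves Eq.~(\ref{T}).

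In conclusion, complete teleportation without auxiliary photons requires exactly the conditional phase $\pi/3$, one third of that used in Ref.~\cite{vft} and less than the $\pi/2$ of a controlled-sign gate. Smaller phases are also more useful than previously found. At the value $\varphi=16^\circ$ quoted in Ref.~\cite{vft}, the fidelity rises from $0.71$ to $0.86$ with the same gate and to $0.91$ with the medium~(\ref{kerr}). The error-free success probability rises from the $0.52$ of Ref.~\cite{pick} to $0.64$.

The multimode schemes save interaction time at the price of more modes, more coupling terms, and feed-forward. We have also neglected loss and the spectral distortion of traveling pulses~\cite{shap}. It remains open whether the threshold $\pi/3$ can be reached by a medium whose coupled modes all belong to one orthonormal set.

\end{document}
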